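\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathfrak r}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\um}{\mathbf m}
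\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Hall Categories and Quantum Affine Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We categorify positive halves of quantum affine superalgebras with isotropic odd roots. The categories consist of matrix factorizations on spaces of quiver representations, subject to a weight condition. For affine $\gl(m|n)$ with $m\ne n$ and any simple system, we obtain an idempotent complete monoidal category whose Grothendieck group is an integral form of the positive half, as a twisted bialgebra. It has a semiorthogonal decomposition indexed by multisegments in which no odd segment is repeated. For each of the seven classical affine series, outside small ranks and the types $A(n,n)$, we also categorify the positive half for one simple system by a category generated by the simple roots.
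\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The positive half $U_q$ of a quantum Kac--Moody algebra is the Grothendieck ring of a monoidal category. Lusztig \cite{Lu} built such a category from perverse sheaves on quiver representations. Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} built one from modules over quiver Hecke algebras. The cyclic quiver is the most explicit example beyond finite type. Its nilpotent orbits are indexed by multisegments, and Schiffmann \cite{Sc} showed that they span the positive half of quantum affine $\gl_n$. This is the tensor product of $U_q$ with a central polynomial algebra.

For superalgebras, Yamane \cite{Ya} found presentations of $U_q$ in finite and affine types. Clark, Hill and Wang \cite{CHW} used quantum shuffles to construct PBW bases in all basic types and canonical bases in some of them, with categorification as an intended application. Data without isotropic simple roots were categorified by Hill and Wang \cite{HW}. With an isotropic root, Khovanov \cite{Kh} and Khovanov--Sussan \cite{KS} categorified $U_q$ for the standard simple system of $\gl(m|1)$. In that case the off-diagonal entries of the symmetrized Cartan matrix all have the same sign.

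Affine superalgebras with isotropic roots never have this property. An isotropic simple root is orthogonal both to itself and to the null root $\dt$, so its pairings with its neighbours take both signs. Mixed signs bring higher Serre relations, and they put polynomial generators of both positive and negative degree into the expected endomorphism algebras. As far as we know, no affine superalgebra with an isotropic root has had its positive half categorified.

\subsection{}
We give two such categorifications. The first is a super analogue of the Lusztig--Schiffmann theory. To every simple system of affine $\gl(m|n)$ we attach an idempotent complete monoidal triangulated category $\cC$, with induction and restriction functors related by a Mackey filtration. It has a semiorthogonal decomposition into perfect categories of polynomial rings, indexed by the PBW monomials (Theorem~\ref{T:SOD}). In particular $K_0(\cC)$ is free over $\Z[q^{\pm1}]$. For $m\ne n$ we prove that, after the usual twist of the product by a bicharacter,
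\[
\Q(q)\otimes K_0(\cC)\;\cong\;U_q\otimes\Q(q)[z_1,z_2,\dots]
\]
as twisted bialgebras (Theorem~\ref{T:gl}). Here $U_q$ belongs to $\fsl(m|n)^{(1)}$, and $z_d$ is central and primitive of degree $d\dt$.

The second category $\cT$ is generated by one object for each simple root. We prove that $\Q(q)\otimes K_0(\cT)\cong U_q$ whenever $U_q$ is defined by the standard and the quartic Serre relations (Theorem~\ref{T:Serre}). By Yamane's work this applies to all seven classical affine series, twisted and untwisted, in the range of Theorem~\ref{T:Yamane}(2).

Our tools come from categorical Donaldson--Thomas theory. Quivers with potential of the kind used here appear in \cite{HeL,VV,Ne}. The $K$-theory of \emph{all} their matrix factorizations is compared in \cite{VV,Ne} with loop and toroidal superalgebras. We pass to a window subcategory, in the sense of \cite{SVdB,HLS}, whose theory rests on \cite{Te,HL,BFK}. P\u adurariu \cite{Pa1,Pa2} constructed the categorical Hall product, and a coproduct on windows. P\u adurariu and Toda \cite{PT,To} showed that windows behave like categories of $D$-modules, with each unstable stratum contributing once. Section~\ref{S:Hall} and the gluing argument in Theorem~\ref{T:SOD} adapt these ideas, and we prove the versions that we need.

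The new input is the analysis of the critical locus and the resulting identification of the Grothendieck groups. We enlarge the gauge group by the torus that scales the arrows and their opposites inversely. On the cyclic quiver, the critical points over each nilpotent orbit then lie in a single stratum, whose window can be computed. An odd segment contributes negatively to the width of this window, and a repeated odd segment makes it empty.

Some cases remain open. For $m=n$ we obtain the bialgebra $K_0(\cC)$ and its basis, but do not identify it with an algebra given by generators and relations. We do not treat the three exceptional affine superalgebras or the idempotent completion of $\cT$, and we make no claim about canonical bases.

\subsection{}
Section~\ref{S:Uq} fixes notation and states the results of Yamane that we use. Section~\ref{S:Hall} constructs the window categories and their induction and restriction functors. Section~\ref{S:cyclic} decomposes the category of the cyclic quiver, and Section~\ref{S:gl} computes its Grothendieck group. Section~\ref{S:classical} treats the classical affine series.

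\section{Quantum Affine Superalgebras}\label{S:Uq}

This section collects the algebraic facts that we need.

\subsection{The Algebra $U_q$}
A \textbf{Cartan datum} is a finite set $I$ with a parity function $p$ and a symmetric integral form $b_{ij}=(\af_i,\af_j)$, subject to two conditions. If $i$ is odd, then $b_{ii}=0$. If $i$ is even, then $b_{ii}$ is nonzero, of either sign, and $a_{ij}=2b_{ij}/b_{ii}\in\Z_{\le0}$ for $j\ne i$. Put $Q^+=\bigoplus_i\Z_{\ge0}\af_i$ and
\[
c(\af,\bt)=(-1)^{p(\af)p(\bt)}q^{-(\af,\bt)}.
\]
A \textbf{twisted bialgebra} is a connected $Q^+$-graded algebra and coalgebra whose coproduct is multiplicative for the rule $(x\otimes x')(y\otimes y')=c(|x'|,|y|)\,xy\otimes x'y'$.

Let $\mathsf P$ be a graded vector space over $\Q(q)$. Its Nichols algebra $\mathfrak B(\mathsf P)$ is the unique quotient of the tensor algebra which is a twisted bialgebra graded by tensor degree and has $\mathsf P$ as its space of primitive elements. We set
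\[
U_q=\mathfrak B\Big(\bigoplus_i\Q(q)e_i\Big),\qquad |e_i|=\af_i.
\]
This is the quotient of the free algebra by the radical of the usual bilinear form. It is also the subalgebra of the quantum shuffle superalgebra generated by the letters \cite{Ro}, \cite[\S3]{CHW}. In other words, an element of tensor degree $k$ vanishes in $U_q$ exactly when its iterated coproduct has zero component in $\mathsf P^{\otimes k}$.

We call the following elements of $Q^+$ the \textbf{Serre degrees}:
\begin{enumerate}
\item[(S1)] $2\af_i$, for $i$ odd;
\item[(S2)] $\af_i+\af_j$, for $i\ne j$ odd with $b_{ij}=0$;
\item[(S3)] $(1-a_{ij})\af_i+\af_j$, for $i$ even and $j\ne i$;
\item[(S4)] $\af_i+2\af_j+\af_k$, for $j$ odd and $i,k$ even, with $a_{ij}=a_{kj}=-1$ and $b_{ij}=-b_{jk}$.
\end{enumerate}
In these degrees $U_q$ has dimension $0$, $1$, $1-a_{ij}$ and $4$, respectively. The last value comes from the PBW basis for $\gl(2|2)$. The datum is \textbf{of Serre type} if the ideal of relations of $U_q$ is generated in Serre degrees.

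\subsection{Affine Types}\label{SS:affine}
Let $m,n\ge1$ and $\ell=m+n\ge3$. A simple system of $\fsl(m|n)^{(1)}$ is given by signs $\sm_i=\pm1$ for $i\in I=\Z/\ell$, exactly $m$ of which are positive. The vertex $i$ is odd when $\sm_i\ne\sm_{i+1}$. We have $b_{ii}=\sm_i+\sm_{i+1}$ and $b_{i-1,i}=-\sm_i$, and non-adjacent vertices are orthogonal. The null root $\dt=\sum_i\af_i$ is even and orthogonal to $Q^+$.

In the other classical series, the simple systems correspond to orderings of an orthogonal basis $\varepsilon_1,\dots,\varepsilon_m,\dt_1,\dots,\dt_n$. We follow the tables in \cite[\S2.1]{XZ}.

\begin{thm}[Yamane \cite{Ya}]\label{T:Yamane}
\leavevmode
\begin{enumerate}
\item For $\fsl(m|n)^{(1)}$ with $m\ne n$ and any simple system, $U_q$ has the same graded dimension as $U(\mathfrak n^+)$.
\item Let $m,n\ge4$. Consider
\begin{gather*}
\fsl(m|n)^{(1)},\quad \fsl(2m|2n)^{(2)},\quad \fsl(2m+1|2n+1)^{(4)}\qquad(m\ne n),\\
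\osp(2m+1|2n)^{(1)},\quad \osp(2m|2n)^{(1)},\quad \fsl(2m+1|2n)^{(2)},
\end{gather*}
with the ordering $\dt_1,\dots,\dt_n,\varepsilon_1,\dots,\varepsilon_m$. Consider also $\osp(2m+2|2n)^{(2)}$ with the ordering $\varepsilon_1,\varepsilon_2,\dt_1,\dots,\dt_n,\varepsilon_3,\dots,\varepsilon_m$. All these data are of Serre type.
\end{enumerate}
\end{thm}

Part (2) is a special case of Yamane's presentation. The higher Serre relations are attached to the subdiagrams reproduced in \cite[\S2.2]{XZ}. For our orderings only the first of these subdiagrams occurs, and its relation has degree (S4).

\section{Hall Categories of Matrix Factorizations}\label{S:Hall}

Here we define the window categories and establish their formal properties.

\subsection{Quivers with Potential}
We work over $\C$. Let $\Gamma$ be either the two-dimensional torus with basic characters $q,\kappa$, or the one-dimensional torus with basic character $q$. In the second case put $\kappa=1$.

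Let $G\times\Gamma$ act on a smooth variety $U$, and let $W$ be a $G$-invariant function of $\Gamma$-weight $\kappa$. We write $\MF(U/G)$ for the idempotent completion of the derived category of $G\times\Gamma$-equivariant factorizations $F_0\to F_1\to F_0\otimes\kappa$ of $W$. The twist by $\kappa$ is the shift $[2]$, and the twist by $q$ makes $K_0$ a $\Z[q^{\pm1}]$-module. We put
\[
\Hom^\bullet(X,X')=\bigoplus_{j,k}\Hom(X,q^jX'[k]).
\]
All functors are derived. We use pullback, proper pushforward, base change, Koszul resolutions and local cohomology as in \cite{BFK,Hi}. Every object vanishes off the critical locus of $W$. An object whose fibres along that locus are acyclic is zero. Characters of $G$ are written additively, and $X(\chi)$ is the twist of $X$ by $\chi$.

Take a quiver without loops, whose vertices are declared even or odd. For a vector space $V=\bigoplus V_i$ of dimension vector $\nu$, put
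\[
E=\bigoplus_{i\to j}\Hom(V_i,V_j),\qquad
N=\bigoplus_{i\to j}\Hom(V_j,V_i)\oplus\bigoplus_{i\text{ even}}\End V_i,\qquad R=E\oplus N.
\]
We write points of $R$ as $(A,B,\om)$. The gauge group is
\[
G=\prod_iGL(V_i)\times\C^\times,\qquad t\cdot(A,B,\om)=(tA,t^{-1}B,\om)\quad(t\in\C^\times).
\]
The torus $\Gamma$ acts trivially on $E$ and by a character on each displayed summand of $N$. The potential $W$ is a linear combination of traces of cycles, each of weight $\kappa$ and containing equally many $A$'s and $B$'s. The virtual representation $\TT=R-\g$, where $\g=\operatorname{Lie}G$, is self-dual as a representation of $G$.

\subsection{Windows}
Let $\ld=(h,w)$ be a cocharacter of $G$, where $w\in\Z$ is the last component. Superscripts such as $R^{\ld>0}$ denote sums of weight spaces, and $R^\ld$ is the fixed subspace. Let $L_\ld\subset P_\ld$ be the connected subgroups with Lie algebras $\g^\ld\subset\g^{\ld\ge0}$. Write $V_i=\bigoplus_aV_{i,a}$ for the decomposition under $h$. Then $(R^\ld,L_\ld)$ is the pair attached to the quiver with vertices $(i,a)$ and arrows $(i,a)\to(j,a-w)$. So all our constructions apply to it, and we mark them with a superscript $\ld$.

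Define a rational character and two numbers by
\[
\theta=-\tfrac12\det E+\sum_{i\text{ odd}}\tfrac{\nu_i-1}2\det V_i,\qquad
n_\ld=\langle\ld,\det\TT^{\ld>0}\rangle,\qquad a_\ld=\langle\ld,\theta\rangle-\tfrac12n_\ld.
\]
An object of $\MF(R^\ld/L_\ld)$ is the direct sum of its $\ld$-weight components. The \textbf{window} $\cW(R)\subset\MF(R/G)$ consists of those $X$ such that $X|_{R^\ld}$ has weights $\ge a_\ld$ for every $\ld$. Self-duality gives $n_{-\ld}=n_\ld$, so these weights then lie in $[a_\ld,a_\ld+n_\ld]$. The same condition defines $\cW(U)$ for an invariant open subset $U\subset R$.

Windows are thick subcategories. They are preserved by the duality $\mathbb DX=X^\vee(2\theta)$, where we change the sign of one differential to return from $-W$ to $W$.

A direct calculation gives
\begin{equation}\label{E:chi}
\chi_\ld:=\theta-\theta^\ld-\tfrac12\det\TT^{\ld>0}
=-\det E^{\ld>0}+\sum_{i\text{ odd}}\sum_{b<a}\dim V_{i,b}\cdot\det V_{i,a}.
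\end{equation}
Thus $\chi_\ld$ is an integral character of $L_\ld$, and $a_\ld=\langle\ld,\theta^\ld+\chi_\ld\rangle$. If $\mu$ commutes with $\ld$, then \eqref{E:chi} and self-duality give
\begin{gather}
\chi_{c\ld+\mu}=\chi_\ld+\chi^\ld_\mu\quad(c\gg0),\qquad
\langle\ld,\theta^{\ld,\mu}+\chi_\ld+\chi^\ld_\mu\rangle=a_\ld,\label{E:trans}\\
\chi_\mu+\chi^\mu_\ld-\det\TT^{\mu<0,\ld>0}=\chi_\ld+\chi^\ld_\mu.\label{E:swap}
\end{gather}

\begin{lem}\label{L:weights}
Let $Z\subset R^\ld$ be open and invariant. Let $F$ be a $P_\ld\times\Gamma$-equivariant factorization of $0$ on $Z\times R^{\ld>0}$ such that $F|_Z$ has weights $\le0$. Then restriction identifies the $P_\ld$-equivariant cohomology of $F$ with the $L_\ld$-equivariant cohomology of $F|_Z$. Both vanish if the weights are negative.
\end{lem}

\begin{proof}
We may take the terms of $F$ locally free. The subsheaves generated by sections of weight $\ge w$ form a finite filtration of $F$. Its pieces are the pullbacks of the components $F_w$ of $F|_Z$, and those with $w>0$ are acyclic. The cohomology of the piece $F_w$ is computed by the $L_\ld$-equivariant cohomology of
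\[
F_w\otimes\Sym(R^{\ld>0})^*\otimes\textstyle\bigwedge(\g^{\ld>0})^*.
\]
Only weight $0$ contributes, and every term other than $F_w$ has weight less than $w$.
\end{proof}

\subsection{Induction and Restriction}
Consider the maps
\[
R^\ld/L_\ld\xleftarrow{\ \pi\ }R^{\ld\ge0}/P_\ld\xrightarrow{\ \rho\ }R/G.
\]
The map $\rho$ is proper. For $Y\in\cW(R^\ld)$ and $X\in\cW(R)$, define
\[
\Ind_\ld Y=\rho_*\pi^*Y(\chi_\ld),\qquad
\Res_\ld X=(X|_{R^\ld})_{a_\ld}(-\chi_\ld),
\]
where the subscript $a_\ld$ selects a weight component. By \eqref{E:trans} and base change, both functors are transitive. For instance, $\Ind_{c\ld+\mu}=\Ind_\ld\Ind_\mu$ for $c\gg0$.

\begin{prp}\label{P:Mackey}
\leavevmode
\begin{enumerate}
\item Both functors preserve windows, and $\Res_\ld$ is left adjoint to $\Ind_\ld$.
\item The object $\Res_\ld\Ind_\mu Y$ has a finite filtration indexed by the components of $(G/P_\mu)^\ld$. Given a component, conjugate $\mu$ so that it commutes with $\ld$ and the base point lies in that component. The corresponding piece is then
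\[
\Ind_\mu\Res_\ld Y\otimes\tau^{-1}[\rk\TT^{\mu<0,\ld>0}],
\]
where $\tau$ is the character of $\Gamma$ on $\det\TT^{\mu<0,\ld>0}$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $\mu$ be a cocharacter of $L_\ld$ and let $c\gg0$. By \eqref{E:trans},
\[
a_{c\ld+\mu}=ca_\ld+\langle\mu,\chi_\ld\rangle+a^\ld_\mu.
\]
So the window condition on $X$ for $c\ld+\mu$ implies the window condition on $\Res_\ld X$ for $\mu$. Moreover,
\[
\Hom(X,\Ind_\ld Y)=\Hom(\rho^*X,\pi^*Y(\chi_\ld))=\Hom(\Res_\ld X,Y)
\]
by Lemma~\ref{L:weights}. It remains to show that $(\Ind_\mu Y)|_{R^\ld}$ has weights $\ge a_\ld$, for arbitrary $\ld$ and $\mu$, and to compute its component of weight $a_\ld$.

Put $M=G/P_\mu$. Let $F'$ be the pullback of $Y(\chi_\mu)$ to the subbundle $G\times_{P_\mu}R^{\mu\ge0}$ of $M\times R$, and let $F$ be its pushforward to $M\times R$. By base change, $(\Ind_\mu Y)|_{R^\ld}$ is the pushforward of $F|_{M\times R^\ld}$.

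Stratify $M$ by the repelling sets of the components $M'$ of $M^\ld$, and filter by local cohomology along the strata. In each $\ld$-weight this gives a finite filtration. Its pieces are the pushforwards of the weight components of
\[
F|_{M'\times R^\ld}\otimes\Sym(\mathfrak m^{\ld<0})^*\otimes\Sym(\mathfrak m^{\ld>0})\otimes\det\mathfrak m^{\ld>0}\,[-\rk\mathfrak m^{\ld>0}].
\]
Here $\mu$ is conjugated as in (2), and $\mathfrak m$ is the tangent bundle of $M$, whose fibre at the base point is $\g^{\mu<0}$.

The subvariety $M'\times R^\ld$ meets the subbundle cleanly in $L_\ld\times_{L_\ld\cap P_\mu}R^{\ld=0,\mu\ge0}$, with excess bundle $R^{\mu<0,\ld\ne0}$. Hence $F|_{M'\times R^\ld}$ is filtered by the pushforwards from this intersection of $F'\otimes\bigwedge^k(R^{\mu<0,\ld\ne0})^*[k]$.

The lowest possible weight arises in only one way. We must take the lowest component allowed for $Y$, the top exterior power of $(R^{\mu<0,\ld>0})^*$, and degree $0$ in both symmetric algebras. The resulting term is pulled back from
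\[
(\Res_\ld Y)\big(\chi_\mu+\chi^\mu_\ld-\det\TT^{\mu<0,\ld>0}\big)\otimes\tau^{-1}[\rk\TT^{\mu<0,\ld>0}].
\]
By \eqref{E:swap} the twist equals $\chi_\ld+\chi^\ld_\mu$, so by \eqref{E:trans} this term has weight $a_\ld$. Its pushforward, twisted by $-\chi_\ld$, is the piece stated in (2).
\end{proof}

\subsection{Strata}
Let $U\subset R$ and $Z\subset R^\ld$ be invariant open subsets. We call $(\ld,Z)$ a \textbf{stratum} of $U$ if $S=G\times_{P_\ld}(Z\times R^{\ld>0})$ maps to $U$ by a closed embedding $\iota$. An object $X\in\MF(U/G)$ is \textbf{bounded} if $X|_Z$ has weights in $[a_\ld,a_\ld+n_\ld]$. For such $X$, and for $Y\in\MF(Z/L_\ld)$ of weight $\langle\ld,\theta^\ld\rangle$, put
\[
rX=(X|_Z)_{a_\ld}(-\chi_\ld),\qquad \ind Y=\iota_*\pi^*Y(\chi_\ld).
\]

\begin{lem}\label{L:stratum}
Let $X$ and $X'$ be bounded.
\begin{enumerate}
\item The object $\ind Y$ is bounded, $r\ind Y=Y$, and $r$ induces an isomorphism $\Hom_U(X,\ind Y)\cong\Hom_Z(rX,Y)$.
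\item If $rX=0$, then $\Hom_U(X,X')\cong\Hom_{U\setminus S}(X,X')$.
\item If $X$ vanishes on $U\setminus S$, then $X\cong\ind rX$.
\end{enumerate}
\end{lem}

\begin{proof}
Along $Z$, the normal bundle $\mathcal N$ of $S$ is $R^{\ld<0}/\g^{\ld<0}$. Its weights are negative and add up to $-n_\ld$. The object $(\ind Y)|_Z$ is filtered by the objects $Y(\chi_\ld)\otimes\bigwedge^k\mathcal N^*[k]$. Together with adjunction and Lemma~\ref{L:weights}, this proves (1).

The local cohomology of $\mathcal Hom(X,X')$ along $S$ has an exhaustive filtration whose pieces are shifts of $\mathcal Hom(X,X')|_S\otimes\Sym^k\mathcal N\otimes\det\mathcal N$. If $rX=0$, their weights on $Z$ are negative. So (2) follows from Lemma~\ref{L:weights}.

For (3), let $X''$ be the cone of the map $X\to\ind rX$ given by (1). It is bounded, it vanishes off $S$, and $rX''=0$. By (2), $\Hom(X'',X'')=0$.
\end{proof}

\subsection{The Hall Product}\label{SS:product}
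Now fix a Cartan datum. Take a quiver with one arrow between $i\ne j$ whenever $b_{ij}\ne0$. Up to powers of $\kappa$, let $\Gamma$ act by $q^{2b_{ij}}$ on the opposite arrow and by $q^{b_{ii}}$ on $\om_i$.

Given $V=V^\af\oplus V^\bt$, let $\ld=(h,0)$, where $h$ has weight $1$ on $V^\af$ and weight $0$ on $V^\bt$. Then $R^\ld=R_\af\times R_\bt$. External products preserve windows, because $\theta$ and $\TT$ are additive up to trivial summands. We define
\[
X\circ X'=\Ind_\ld(X\boxtimes X'),\qquad \Res_{\af,\bt}=\Res_\ld.
\]
By transitivity, $\bigoplus_\nu\cW(R_\nu)$ is a monoidal category. The structure sheaf of $R_{\af_i}$ lies in the window, and we call it $\sE_i$.

Suppose that $\Res x=\sum x_1\boxtimes x_2$ and $\Res y=\sum y_1\boxtimes y_2$ in $K_0$. Proposition~\ref{P:Mackey}(2) gives
\begin{equation}\label{E:Green}
\Res(x\circ y)=\sum\zeta(|x_2|,|y_1|)\,(x_1\circ y_1)\boxtimes(x_2\circ y_2).
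\end{equation}
Here $\zeta(\af,\bt)$ is $(-1)^{\rk}\tau^{-1}$, computed on the part of $\TT$ that maps $V^\af$ to $V^\bt$. Thus $\zeta$ is a bicharacter, and
\[
\zeta(\af_i,\af_i)=(-1)^{p(i)}q^{-b_{ii}},\qquad
\zeta(\af_i,\af_j)\,\zeta(\af_j,\af_i)=q^{-2b_{ij}}\quad(i\ne j).
\]
The bicharacter $c$ satisfies the same equations. Order $I$, and let $\varphi$ be the bicharacter with $\varphi(\af_i,\af_j)=c(\af_i,\af_j)/\zeta(\af_i,\af_j)$ for $i<j$, and $\varphi(\af_i,\af_j)=1$ otherwise. It takes values in $\pm q^\Z$, and $c(\af,\bt)=\zeta(\af,\bt)\varphi(\af,\bt)/\varphi(\bt,\af)$.

As is usual for Hall algebras, we always equip Grothendieck groups with the twisted operations
\[
xy=\varphi(|x|,|y|)\,x\circ y,\qquad \Delta_{\af,\bt}=\varphi(\af,\bt)^{-1}\Res_{\af,\bt}.
\]
These satisfy \eqref{E:Green} with $c$ in place of $\zeta$.

\section{The Cyclic Quiver}\label{S:cyclic}

We now decompose the window of the cyclic quiver, one nilpotent orbit at a time.

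\subsection{The Category $\cC$}
Fix signs $\sm_i$ as in \S\ref{SS:affine}. The maps are $A_i\colon V_{i-1}\to V_i$ and $B_i\colon V_i\to V_{i-1}$, and the potential is
\[
W=\sum_{i\text{ even}}\sm_i\tr\om_i(A_iB_i-B_{i+1}A_{i+1})+\sum_{i\text{ odd}}\sm_i\tr(A_iB_iB_{i+1}A_{i+1}).
\]
Write $N=N_+\oplus N_-$, where $N_\pm$ consists of the $\om_i$ with $\sm_i=\pm1$ and the $B_i$ with $\sm_i=\mp1$. For fixed $A$, the potential is a bilinear pairing between $N_+$ and $N_-$. We let the two-dimensional torus $\Gamma$ act on $N_+$ by $q^2$ and on $N_-$ by $q^{-2}\kappa$.

Let $\cC_\nu\subset\cW(R_\nu)$ consist of the objects supported where $A$ is nilpotent. The category $\cC=\bigoplus\cC_\nu$ is idempotent complete. The support condition is preserved by $\circ$ and by $\Res_{\af,\bt}$. Everything in this section applies equally to a finite disjoint union of cyclic quivers, and hence to the targets of the restriction functors.

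\subsection{Orbits and Critical Points}
The \textbf{segment} $s=(i,l)$, for $i\in I$ and $l\ge1$, is the representation with basis $v_k\in V_{i+k}$ $(0\le k<l)$, where $Av_k=v_{k+1}$ and $Av_{l-1}=0$. Its dimension vector is odd exactly when $\sm_i\ne\sm_{i+l}$. An even segment has a \textbf{sign}, namely $\sm_i=\sm_{i+l}$.

The nilpotent $G$-orbits in $E$ correspond to multisegments $\um=(m_s)$, where $m_s$ is the multiplicity of $s$. We call $\um$ \textbf{admissible} if $m_s\le1$ for every odd $s$.

Fix $A$ in the orbit $O$ of $\um$. Let $h$ act on $v_k$ with weight $2k-l+1$, and put $\ld=(h,-2)$. This cocharacter fixes $A$. Write $L=L_\ld$, $P=P_\ld$ and $H=\Stab_L(A)$.

\begin{lem}\label{L:orbit}
\leavevmode
\begin{enumerate}
\item We have $\Stab_G(A)\subset P$ and $H\cong\prod_sGL(m_s)\times\C^\times$. The orbit $L\cdot A$ is open in $E^\ld$, and $P\cdot A=L\cdot A\times E^{\ld>0}$.
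\item The radical of the quadratic form $W(A,\cdot)$ on $N$ lies in $N^{\ld\ge0}$. Its part of weight zero is $\rr=\rr_+\oplus\rr_-$, where $\rr_\pm\subset N_\pm$ is the sum of the adjoint representations $\gl(m_s)$ over the even segments $s$ of sign $\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pair $(A,h)$ extends to an $\fsl_2$-triple whose third member maps $V_i$ to $V_{i-1}$. Hence the endomorphism algebra of the representation $A$ has weights $\ge0$, and its part of weight zero is $\bigoplus_s\gl(m_s)$. Also, the tangent map $\g\to E$ at $A$ is surjective in $\ld$-weights $\ge0$. Since $\Stab_G(A)$ is connected, it lies in $P$. The factor $\C^\times$ of $H$ acts on $v_k$ by $t^{-k}$. Finally, the orbit of $A$ under the unipotent radical of $P$ is open in $A+E^{\ld>0}$. It is also closed, being the orbit of a unipotent group.

(2) The radical is the sum of its intersections with $N_+$ and $N_-$. Changing all the signs $\sm_i$ interchanges these two, so it suffices to treat $N_+$. For $(B,\om)\in N_+$ in the radical, put
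\[
x_i=\begin{cases}\om_i&\text{if }\sm_i=\sm_{i+1}=1,\\ A_iB_i&\text{if }\sm_i=-1,\\ B_{i+1}A_{i+1}&\text{if }\sm_{i+1}=-1.\end{cases}
\]
When $\sm_i=\sm_{i+1}=-1$, the equation $\partial W/\partial\om_i=0$ says that the last two formulas agree. When $\sm_i=1$, the equation $\partial W/\partial B_i=0$ says that $x_iA_i=A_ix_{i-1}$. When $\sm_i=-1$, this identity is automatic. So the radical in $N_+$ is the space of pairs $(x,B)$, where $x$ is an endomorphism of the representation $A$ and
\begin{equation}\label{E:rad}
x_i=A_iB_i,\qquad x_{i-1}=B_iA_i\qquad\text{whenever }\sm_i=-1.
\end{equation}

The map $(x,B)\mapsto x$ preserves $\ld$-weights, and its target has weights $\ge0$. If $x=0$, then $B$ is a map $V/AV\to\ker A$. Such a map has $h$-weight $\ge0$, and so $\ld$-weight $\ge2$. Hence all weights of the radical are $\ge0$, and $\rr_+$ embeds in $\bigoplus_s\gl(m_s)$.

Let $s=(i,l)$. The first equation in \eqref{E:rad} forces $x_s=0$ if $\sm_i=-1$, and the second forces $x_s=0$ if $\sm_{i+l}=-1$. If $\sm_i=\sm_{i+l}=1$, then any $x_s$ extends to a solution of weight zero, by setting $Bv_k=x_sv_{k-1}$ along the negative arrows.
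\end{proof}

Number the nilpotent orbits $O_1,\dots,O_f$ so that each union $O_1\cup\dots\cup O_k$ is closed. Let $U_k\subset R$ be the complement of $(O_1\cup\dots\cup O_{k-1})\times N$. For $O=O_k$ put $Z=Z_k=L\cdot A\times N^\ld$.

By Lemma~\ref{L:orbit}(1), $(\ld,Z)$ is a stratum of $U_k$. Its image $S_k$ is the subbundle of $O_k\times N$ with fibre $N^{\ld\ge0}$ over $A$. By Lemma~\ref{L:orbit}(2), $S_k$ contains every critical point of $W$ in $O_k\times N$. We write
\[
r_k\colon\cC_\nu\to\cW(Z_k),\qquad r_kX=(\Res_\ld X)|_{Z_k}.
\]

\subsection{The Window of a Stratum}
Put $\Lambda_\um=\C[\rr]^H$. This is a polynomial ring, the tensor product over the even segments $s$ of the symmetric polynomials in $m_s$ variables. Let $\Perf\Lambda_\um$ be the homotopy category of $\Gamma$-equivariant factorizations of $0$ whose terms are finitely generated free $\Lambda_\um$-modules.

By induction on the projective dimension of the cohomology, every object of $\Perf\Lambda_\um$ is built from twists and shifts of $\Lambda_\um$ by finitely many cones. Taking the Euler characteristic of the fibre at the origin then gives $K_0(\Perf\Lambda_\um)=\Z[q^{\pm1}]$.

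We have $Z/L=N^\ld/H$. Choose $H$-stable complements $K\subset N_+^\ld$ and $K'\subset N_-^\ld$ to $\rr_+$ and $\rr_-$. Then $W$ is a perfect pairing between $K$ and $K'$. By equivariant Kn\"orrer periodicity \cite{Hi}, pullback to $\rr\oplus K$ followed by pushforward is an equivalence
\[
\Phi\colon\MF(\rr/H)\longrightarrow\MF(N^\ld/H),
\]
where the potential on $\rr$ is zero. Let $\psi$ be the rational character $\theta^\ld-\frac12\det K$ of $H$.

\begin{prp}\label{P:local}
If $\um$ is admissible and $\psi$ is integral, then $\cW(Z)\simeq\Perf\Lambda_\um$, with $\Lambda_\um$ corresponding to $\sG=\Phi(\mathcal O(\psi))$. Otherwise $\cW(Z)=0$.
\end{prp}

\begin{proof}
Every point of $Z$ is $L$-conjugate to a point over $A$. So it suffices to test the window condition on cocharacters $\mu$ of $H$. As representations of $H$,
\[
\TT^\ld=N^\ld-\operatorname{Lie}H=K+K^*-\sum_{s\text{ odd}}\gl(m_s)-\C.
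\]
The vanishing of a weight component of $\Phi(F)|_{N^{\ld,\mu}}$ can be tested on the critical locus $\rr^\mu$. There $\Phi(F)$ restricts to $F\otimes\bigwedge K$, up to shifts and $\Gamma$-twists of the summands. The lowest weight of $\bigwedge K$ is $\langle\mu,\det K^{\mu<0}\rangle$. Therefore $\Phi(F)\in\cW(Z)$ if and only if, for every $\mu$, the weights of $F|_{\rr^\mu}$ are at least
\begin{equation}\label{E:local}
\langle\mu,\psi\rangle+\tfrac12\sum_{s\text{ odd}}\langle\mu,\det\gl(m_s)^{\mu>0}\rangle.
\end{equation}

A cocharacter of $\Gamma$ contracts $\rr$ to the origin, and $H\times\Gamma$ is reductive. So $F$ has a minimal model $\mathcal O\otimes F^0$, whose differential vanishes at the origin. The sum in \eqref{E:local} is nonnegative and is the same for $\mu$ and $-\mu$. If $\um$ is not admissible, it is positive for some $\mu$, and the conditions for $\pm\mu$ force $F^0=0$.

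If $\um$ is admissible, the sum vanishes, and the conditions say exactly that $H$ acts on $F^0$ through $\psi$. Differentials, morphisms and homotopies between such objects are matrices over $\C[\rr]^H$.
\end{proof}

Let $\cC_{\le k}\subset\cC_\nu$ consist of the objects supported over $O_1\cup\dots\cup O_k$.

\begin{lem}\label{L:supply}
Suppose that the multisegment of $O_k$ is admissible. Then $\psi$ is integral, and there is $X\in\cC_{\le k}$ such that $r_kX$ is a nonzero direct sum of shifts and $\Gamma$-twists of $\sG$.
\end{lem}

\begin{proof}
Choose a cocharacter $\mu$ of $\prod_sGL(m_s)$ whose weights on $\bigoplus_s\C^{m_s}$ are pairwise distinct. Then $R^{\ld,\mu}$ is a product over the indecomposable summands of $A$. Each factor belongs to a linear quiver with one-dimensional spaces at the vertices.

Consider the factor of a segment $(i,l)$. On it the window bound, for any cocharacter, is the lowest weight of $\bigwedge E^*$. The potential vanishes on the subspace $\{N_{-\sm_i}=0\}$, so the structure sheaf of this subspace is a factorization. Let $E'\subset E$ be the part belonging to the arrows of sign $\sm_i$. The gauge group acts on the Koszul resolution with the weights of $\bigwedge E'$. After a twist by $-\det E'$, these weights occur in $\bigwedge E^*$, so the twisted sheaf lies in the window.

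Let $Y_0\in\cW(R^{\ld,\mu})$ be the external product of these objects. By Lemma~\ref{L:orbit}(2), its restriction to the fibre $N^{\ld,\mu}$ over $A$ is the structure sheaf of a maximal isotropic subspace containing the radical. Up to twist and shift it is therefore the structure sheaf of $\rr^\mu\oplus K^\mu$.

The proof of Proposition~\ref{P:local} applies to $R^{\ld,\mu}$, with $H$ replaced by its maximal torus. Since $Y_0$ is nonzero over $A$, the character $\psi_0=\theta^{\ld,\mu}-\frac12\det K^\mu$ is integral. On this torus, \eqref{E:chi} gives
\[
\psi=\psi_0+\chi^\ld_\mu-\det K^{\mu<0}.
\]
Hence $\psi$ is integral.

Put $Y=\Ind_\mu Y_0\in\cW(R^\ld)$ and $X=\Ind_\ld Y$. Since $P\cdot A$ is dense in $E^{\ld\ge0}$, we have $X\in\cC_{\le k}$.

To compute $r_kX$ we use the following observation. Let $P'$ be a parabolic subgroup of $G'$, and let $P'\cdot A$ be dense in a $P'$-stable subspace $E''$. If $\Stab_{G'}(A)/\Stab_{P'}(A)$ is complete, then $E''\cap G'\cdot A=P'\cdot A$. Indeed, $G'\times_{P'}(P'\cdot A)$ is dense in $G'\times_{P'}(E''\cap G'\cdot A)$, and it is closed because it is proper over $G'\cdot A$.

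Applied to $P\subset G$, this shows that $X|_{U_k}=\ind(Y|_Z)$, and so $r_kX=Y|_Z$. It also applies to $L\cap P_\mu\subset L$ and $E^{\ld=0,\mu\ge0}$. The density holds because $\operatorname{Lie}L\to E^\ld$ is surjective and $\mu$-equivariant. We conclude that $Y|_Z$ is obtained from $Y_0(\chi^\ld_\mu)$ by pullback and pushforward along
\[
N^{\ld,\mu}/(H\cap L_\mu)\longleftarrow N^{\ld=0,\mu\ge0}/(H\cap P_\mu)\longrightarrow N^\ld/H.
\]

The lowest $\mu$-weight component of $\sG|_{N^{\ld,\mu}}$ is the structure sheaf of $\rr^\mu\oplus K^\mu$, twisted by $\psi+\det K^{\mu<0}=\psi_0+\chi^\ld_\mu$. Up to a shift and a $\Gamma$-twist, it thus agrees with $Y_0(\chi^\ld_\mu)$. By adjunction and Lemma~\ref{L:weights}, $\Hom^\bullet(\sG,Y|_Z)\cong\C[\rr^\mu]$ up to a shift of degrees. This is a free $\Lambda_\um$-module, and the claim follows.
\end{proof}

\subsection{The PBW Decomposition}

\begin{thm}\label{T:SOD}
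The category $\cC_\nu$ has a semiorthogonal decomposition into the categories $\Perf\Lambda_\um$, where $\um$ runs over the admissible multisegments of dimension vector $\nu$. Let $\sE_\um\in\cC_\nu$ be the object corresponding to $\Lambda_\um$. Then the classes $[\sE_\um]$ form a basis of $K_0(\cC_\nu)$ over $\Z[q^{\pm1}]$.
\end{thm}

\begin{proof}
The open sets $U_j\setminus S_j$ and $U_{j+1}$ contain the same critical points. Applying Lemma~\ref{L:stratum}(2) repeatedly, we obtain
\begin{equation}\label{E:open}
\Hom(X,X')=\Hom_{U_k}(X,X')\qquad\text{if }r_jX=0\text{ for all }j<k.
\end{equation}
Let $\cD_k$ consist of the $X\in\cC_{\le k}$ with $r_jX=0$ for all $j<k$. By \eqref{E:open}, $\Hom(\cD_k,\cC_{\le k-1})=0$. By \eqref{E:open} and parts (1) and (3) of Lemma~\ref{L:stratum}, the functor $r_k\colon\cD_k\to\cW(Z_k)$ is fully faithful. We prove two statements by induction on $k$.
\begin{enumerate}
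\item[(a)] Every $X\in\cC_{\le k}$ receives a map from an object of $\cD_k$ with cone in $\cC_{\le k-1}$.
\item[(b)] The functor $r_k\colon\cD_k\to\cW(Z_k)$ is an equivalence.
\end{enumerate}

Let $j<k$ and $Y\in\cW(Z_j)$. By (b) for $j$, there is an object of $\cC_{\le j}$ with image $Y$ under $r_j$. Apply (a) to its dual, and dualize back. This gives $\nabla Y\in\cC_{\le j}$ with $r_j\nabla Y=Y$ and $\mathbb D\nabla Y\in\cD_j$. For any $X\in\cC_\nu$, equation \eqref{E:open} and Lemma~\ref{L:stratum} give
\[
\Hom(X,\nabla Y)=\Hom(\mathbb D\nabla Y,\mathbb DX)=\Hom_{U_j}(X,\nabla Y)=\Hom(r_jX,Y).
\]
Take $Y=r_jX$ and the map $X\to\nabla r_jX$ corresponding to the identity. Its fibre is killed by $r_j$ and agrees with $X$ on $U_{j+1}$. Doing this for $j=k-1,\dots,1$ in turn proves (a).

Since $\cD_k$ is idempotent complete, its image under $r_k$ is a thick subcategory stable under $\Gamma$-twists. If $O_k$ is admissible, this image contains $\sG$, by (a) and Lemma~\ref{L:supply}. So (b) follows from Proposition~\ref{P:local}.

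Thus $\cC_\nu=\langle\cD_1,\dots,\cD_f\rangle$, and Proposition~\ref{P:local} identifies the pieces.
\end{proof}

\section{Categorification of Quantum Affine $\gl(m|n)$}\label{S:gl}

We keep the notation of Section~\ref{S:cyclic} and identify $\cH=\Q(q)\otimes K_0(\cC)$.

\subsection{The Bialgebra Structure}
Let $\cC_{\af,\bt}$ be the category attached to two copies of the quiver, with dimension vectors $\af$ and $\bt$. The object $\sE_\um\boxtimes\sE_{\um'}$ is supported over the closure of the corresponding orbit, and on that stratum it gives the generator $\sG$. By Theorem~\ref{T:SOD} and triangularity, the classes of these objects form a basis. Hence
\[
K_0(\cC_{\af,\bt})=K_0(\cC_\af)\otimes_{\Z[q^{\pm1}]}K_0(\cC_\bt),
\]
and likewise for more factors. By \S\ref{SS:product}, $K_0(\cC)$ is therefore a twisted bialgebra over $\Z[q^{\pm1}]$.

\begin{lem}\label{L:Euler}
For $X,X'\in\cC_\nu$, the series $\sum_{j,k}\dim\Hom(X,q^jX'[k])\,q^ju^k$ is a rational function that is regular at $u=-1$. Its value there defines a nondegenerate sesquilinear form $\langle\cdot,\cdot\rangle$ on $\cH_\nu$. The same holds for $\cC_{\af,\bt}$.
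\end{lem}

\begin{proof}
The space $\Hom^\bullet(X,X')$ is a finitely generated module over $\C[R]^G$, and this ring is positively graded by a cocharacter of $\Gamma$. The module is supported on the image of the critical points with $A$ nilpotent. Let $S_0\subset\C[R]^G$ be generated by $\tr\om_i^k$ and $\tr(A_iB_i)^k$ for $1\le k\le\dim V$. We claim that the module is finite over $S_0$.

By the graded Nakayama lemma, it suffices to show that a critical point with $A$ nilpotent, at which these traces vanish, has $0$ in the closure of its orbit. By Lemma~\ref{L:orbit}(2), its limit under $\ld$ is $(A,x)$ with $x=(x_s)\in\rr$. Each $x_s$ is a diagonal block of some $\om_i$ or $A_iB_i$, so it is nilpotent. Hence $H$ degenerates $x$ to $0$, and then $\C^\times$ degenerates $A$ to $0$. This proves the claim.

The generators of $S_0$ have nonzero $q$-degree. So the series of any finite bigraded $S_0$-module is rational and regular at $u=-1$. Its value there is additive on long exact sequences. By Theorem~\ref{T:SOD}, the matrix $\langle\sE_\um,\sE_{\um'}\rangle$ is triangular. Its diagonal entries are the Hilbert series of the rings $\Lambda_\um$, which are products of factors $(1-q^{\pm2k})^{-1}$.
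\end{proof}

For $\nu\ne0$, let $\Prim_\nu\subset\cH_\nu$ be the space of primitive elements. Let $D_\nu\subset\cH_\nu$ be spanned by the products of two elements of nonzero degree. By adjunction and Lemma~\ref{L:Euler}, $x$ is primitive if and only if $\langle x,D_\nu\rangle=0$. Hence
\begin{equation}\label{E:prim}
\dim\Prim_\nu=\dim\cH_\nu-\dim D_\nu.
\end{equation}

\subsection{The Main Theorem}

\begin{thm}\label{T:gl}
Let $m\ne n$, and let $U_q$ belong to any simple system of $\fsl(m|n)^{(1)}$. There is an isomorphism of twisted bialgebras
\[
U_q\otimes\Q(q)[z_1,z_2,\dots]\;\cong\;\Q(q)\otimes K_0(\cC),\qquad e_i\mapsto[\sE_i],
\]
where $z_d$ is central and primitive of degree $d\dt$.
\end{thm}

\begin{proof}
Let $\mathsf P$ be spanned by the $e_i$ and by symbols $z_d$ of degree $d\dt$. Since $c(\dt,\cdot)=1$, the algebra $\mathfrak B=\mathfrak B(\mathsf P)$ is $U_q\otimes\Q(q)[z_1,z_2,\dots]$.

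Each positive real root is the dimension vector of exactly one segment, which has the same parity. There are $\ell$ segments of dimension vector $d\dt$, all even, while the root $d\dt$ has multiplicity $\ell-1$. Theorems~\ref{T:Yamane}(1) and~\ref{T:SOD} therefore give $\dim\mathfrak B_\nu=\dim\cH_\nu$ for all $\nu$.

We construct the isomorphism by induction on the height of $\nu$, the simple roots being clear. Suppose that primitive images have been chosen for the $z_d$ of smaller height, and that they identify $\mathfrak B$ with $\cH$ in all smaller heights. Let $\mathfrak B'_\nu\subset\mathfrak B_\nu$ be the part of tensor degree $\ge2$. Its codimension $\epsilon$ is $1$ if $\nu$ is a multiple of $\dt$, and $0$ otherwise.

An element of the tensor algebra of degree $\nu$ and tensor degree $\ge2$ has images in $D_\nu$ and in $\mathfrak B'_\nu$. These have the same reduced coproduct. So the first image is primitive if and only if the second is zero. We obtain a surjection
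\[
D_\nu\longrightarrow\mathfrak B'_\nu\qquad\text{with kernel }D_\nu\cap\Prim_\nu.
\]
In particular, $D_\nu$ has codimension at most $\epsilon$ in $\cH_\nu$.

If $D_\nu=\cH_\nu$, then $\Prim_\nu=0$ by \eqref{E:prim}. The surjection is then bijective, so $\epsilon=0$ and $\cH_\nu\cong\mathfrak B_\nu$. Otherwise $\epsilon=1$, so $\nu=d\dt$, and the surjection is bijective for dimension reasons. By \eqref{E:prim}, $\Prim_\nu$ is then a line complementary to $D_\nu$. We send $z_d$ to a generator of this line.
\end{proof}

In the degrees with $\nu_0=0$ we always have $\epsilon=0$, and the required dimensions are given by the PBW basis of \cite{CHW}. So the same proof identifies this part of $\cH$ with the positive half of quantum $\gl(m|n)$, whether or not $m=n$.

\section{The Classical Affine Series}\label{S:classical}

For a general Cartan datum there are infinitely many orbits. We work instead with the subcategory generated by the $\sE_i$, where only the Serre degrees need to be examined.

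\subsection{The Category $\cT$}
Take the quiver of \S\ref{SS:product} and the one-dimensional torus $\Gamma$. The categories in this section are thus $2$-periodic. For adjacent vertices, let $C_{ij}\colon V_j\to V_i$ denote the relevant component of $A$ or $B$. Put
\[
W=\sum_{i\text{ even}}\ \sum_{j\ne i,\ b_{ij}\ne0}\tr(\om_i^{-a_{ij}}C_{ij}C_{ji})+\sum_{\mathrm{(S4)}}\tr(C_{ji}C_{ij}C_{jk}C_{kj}),
\]
where the last sum has one term for each degree of type (S4). Every term is invariant under $G\times\Gamma$.

Let $\cT_\nu\subset\cW(R_\nu)$ be the smallest strictly full triangulated subcategory containing all twists of the monomials $\sE_{i_1}\circ\dots\circ\sE_{i_k}$ of degree $\nu$. Then $\cT=\bigoplus\cT_\nu$ is monoidal, and $\cK=\Q(q)\otimes K_0(\cT)$ is generated by the classes $[\sE_i]$. By Proposition~\ref{P:Mackey}(2), restriction maps $\cT$ to the triangulated subcategory generated by twists of external products of monomials.

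\begin{lem}\label{L:char}
There is a surjective homomorphism $\cK\to U_q$ with $[\sE_i]\mapsto e_i$.
\end{lem}

\begin{proof}
Fix a word $\mathbf i$. Restrict an object completely along $\mathbf i$, and take the graded Euler characteristic of the fibre at the origin. This defines a linear form on $\cK$. By the twisted form of \eqref{E:Green}, its value on a product of the classes $[\sE_j]$ is the coefficient of $\mathbf i$ in the iterated coproduct of the same product of the $e_j$, up to a unit that depends only on $\mathbf i$. So every relation in $\cK$ also holds in $U_q$.
\end{proof}

Fix a vertex $i$. Let $U_c\subset R_\nu$ be the open set where the subrepresentation generated by the $V_j$, $j\ne i$, has codimension at most $c$. For $c\ge1$, let $\ld_c$ be the cocharacter that defines $\Res_{\nu-c\af_i,c\af_i}$. Let $Z_c\subset R_{\nu-c\af_i}\times R_{c\af_i}$ be the open set where the first factor is generated by the $V_j$, $j\ne i$.

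Then $(\ld_c,Z_c)$ is a stratum of $U_c$, with image $U_c\setminus U_{c-1}$. Moreover, $\Ind_{\ld_c}$ restricts on $U_c$ to the functor $\ind$ of this stratum. Write $r_c$ for its functor $r$. Let $\cT^i_\nu$ consist of the $X\in\cT_\nu$ with $r_cX=0$ for all $c\ge1$.

\begin{lem}\label{L:peel}
The restriction functor $\cT^i_\nu\to\cW(U_0)$ is fully faithful. The quotient $\cK_\nu/\cK_{\nu-\af_i}[\sE_i]$ is spanned by classes of objects of $\cT^i_\nu$.
\end{lem}

\begin{proof}
The first statement follows from Lemma~\ref{L:stratum}(2). For the second, start from $X\in\cT_\nu$. For $c=1,2,\dots,\nu_i$ in turn, replace $X$ by the fibre of the unit map $X\to\Ind_{\ld_c}\Res_{\ld_c}X$. By Lemma~\ref{L:stratum}(1), this step kills $r_cX$. It does not change $X$ on $U_{c-1}$, so it preserves the earlier vanishings. The target of the unit map lies in $\cT_\nu$, and its class lies in $\cK_{\nu-c\af_i}[\sE_i]^c$.
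\end{proof}

\subsection{The Serre Relations}

\begin{thm}\label{T:Serre}
For every Cartan datum, the map $\cK\to U_q$ is bijective in all Serre degrees. If the datum is of Serre type, it is an isomorphism of algebras, and restriction induces the coproduct of $U_q$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:char}, the first statement amounts to $\dim\cK_\nu\le\dim U_{q,\nu}$ in each Serre degree.

(S1) By \eqref{E:chi}, $\sE_i\circ\sE_i=R\Gamma(\mathbb P^1,\mathcal O(-1))=0$.

(S2) For the vertex $i$, the set $U_0$ is empty. By Lemma~\ref{L:peel}, $\cK_\nu$ is spanned by $[\sE_j][\sE_i]$.

(S3) Put $d=-a_{ij}$, and apply Lemma~\ref{L:peel} at $i$. If $d=0$, then $U_0$ is empty. If $d>0$, then on $U_0$ the vector $C_{ij}\in V_i$ is cyclic for $\om_i$. The equation $\partial W/\partial C_{ji}=0$ says that $\om_i^dC_{ij}$ is a scalar multiple of $C_{ij}$. This is impossible, since $\dim V_i=d+1$. In both cases $U_0$ has no critical point, so $\cT^i_\nu=0$. Thus $\cK_\nu$ is spanned by the $d+1$ monomials that end in $[\sE_i]$.

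(S4) Apply Lemma~\ref{L:peel} at $j$. On $U_0$ the map $(C_{ji},C_{jk})\colon V_i\oplus V_k\to V_j$ is invertible, and we use $GL(V_j)$ to fix it. Then $U_0/G$ is the quotient of $\C^6$ by a torus. The coordinates are $\om_i$, $\om_k$ and $M_{ab}=C_{aj}C_{jb}$ for $a,b\in\{i,k\}$, and
\[
W=\om_iM_{ii}+\om_kM_{kk}+M_{ik}M_{ki}.
\]
This is a perfect pairing between two invariant subspaces. The proof of Proposition~\ref{P:local} applies, with $H$ a torus and $\rr=0$. It shows that $\cW(U_0)$ is either zero or the category of finite-dimensional graded super vector spaces.

Hence $\cT^j_\nu$ is either zero or equivalent to a dense triangulated subcategory of that category. The Grothendieck group of a dense subcategory injects into that of the ambient category \cite[Corollary~2.3]{Th}. So $\cK_\nu/\cK_{\nu-\af_j}[\sE_j]$ has dimension at most $1$.

Since $b_{ii}$ and $b_{kk}$ have opposite signs, $b_{ik}=0$. By (S3), the classes $[\sE_i]$ and $[\sE_k]$ commute. So $\cK_{\nu-\af_j}$ is spanned by the monomials of the four words $ikj$, $ijk$, $kji$ and $jik$. By (S1), right multiplication by $[\sE_j]$ kills the first of them. Therefore $\dim\cK_\nu\le4$.

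If the datum is of Serre type, the defining relations of $U_q$ thus hold in $\cK$, and $\cK\cong U_q$. The linear forms in the proof of Lemma~\ref{L:char} then separate the elements of $\cK\otimes\cK$. So external products of monomials span a copy of $\cK\otimes\cK$ in the Grothendieck group of the subcategory that they generate. By \eqref{E:Green}, restriction induces the coproduct.
\end{proof}

\begin{cor}
For each affine Lie superalgebra and simple system in Theorem~\ref{T:Yamane}(2), there is an isomorphism of twisted bialgebras
\[
U_q\cong\Q(q)\otimes K_0(\cT),\qquad e_i\mapsto[\sE_i].
\]
\end{cor}

\end{document}
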